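\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}

\title[Complete profile asymptotics]{Complete profile asymptotics for ovals and translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the profile function of ancient ovals, and of the level sets of noncollapsed translators, to all orders in $1/|\tau|$, where $\tau$ is the renormalized time. The expansion holds in every dimension, for all derivatives, and on the entire hypersurface including the tips. It extends the gradient estimate of Choi-Haslhofer-Hershkovits up to the tips, with a rate that is optimal in their setting. It replaces their Hessian estimate, together with the quadratic concavity estimate of Angenent-Daskalopoulos-Sesum, by a single asymptotic equality. It also gives the $\log\log$ correction to the diameter.
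\end{abstract}

\maketitle

\section{Introduction}

An ancient oval is a compact ancient noncollapsed mean curvature flow other than the shrinking sphere. The first examples are due to White \cite{White}, and Angenent \cite{Ang} predicted their shape for $t\to-\infty$ by formal matched asymptotics. For an oval $M_t\subset\R^3$, the renormalized flow $\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}$ consists of surfaces of revolution with profile function $v(y,\tau)$. Angenent-Daskalopoulos-Sesum \cite{ADS1,ADS2} proved that $v^2$ converges to $2-z^2$ in the variable $z=|\tau|^{-1/2}y$, that the tips are modelled on the bowl soliton, and that $(v^2)_{yy}\leq 0$ for $\tau\ll0$. These facts underlie their uniqueness theorem. They were sharpened by Choi-Haslhofer-Hershkovits:

\begin{theorem}[gradient and Hessian estimate \cite{CHH_profile}]\label{thm_CHH}
Ancient ovals in $\R^3$ satisfy
\begin{equation}
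\lim_{L\to\infty}\limsup_{\tau\to-\infty}\sup_{v\geq L|\tau|^{-1/2}}\Big|\frac{|\tau|(v^2)_y}{y}+2\Big|=0,
\end{equation}
and $vv_{yy}+C(v_y^2+|\tau|^{-1})\geq 0$ for $\tau\ll0$.
\end{theorem}

The same paper bounds $v^{j-1}|\partial_y^jv|$ by $C_j(v_y^2+|\tau|^{-1})$ away from the tips. It also proves all of these estimates for the level sets of noncollapsed translators in $\R^4$, uniformly in $\kappa$-quadratic families. Two later results are closest to ours. For these translators, Choi-Haslhofer-Hershkovits \cite[Section 3]{CHH_grad} proved $(v^2)_{yy}\leq-(2-\theta)/|\tau|$ for $|y|\leq\delta(\theta)|\tau|^{1/3}$. In all dimensions, Bamler-Lai \cite{BL1} obtained asymptotics to arbitrary polynomial order on balls of radius $A\sqrt{\log|\tau|}$. The tips, however, lie at distance about $\sqrt{2|\tau|}$.

In this paper we find the profile to all orders on the whole hypersurface. Throughout, $M_t\subset\R^{n+1}$ denotes one of the following:
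\begin{itemize}
\item an ancient oval;
\item the level sets $M\cap\{x_{n+2}=-t\}$ of a nonflat noncollapsed translator $M\subset\R^{n+2}$ with velocity $e_{n+2}$, which does not split off a line and is not the round bowl.
\end{itemize}
We start from the following known result.

\begin{theorem}[symmetry and quadratic bending \cite{DZ,BL1,BL2}]\label{thm_input}
There are integers $k,m\geq1$ with $k+m=n$, such that in suitable coordinates
\begin{equation}
\bar M_\tau=e^{\tau/2}M_{-e^{-\tau}}=\big\{(y,w)\in\R^k\times\R^{m+1}:|w|=v(y,\tau)\big\},
\end{equation}
where $v$ is concave and even in $y$. Locally uniformly, as $\tau\to-\infty$,
\begin{equation}\label{eq_parab}
v=\sqrt{2m}\Big(1-\frac{|y|^2-2k}{4|\tau|}\Big)+o(|\tau|^{-1}).
\end{equation}
For translators, \eqref{eq_parab} also holds for the profile function of $e^{\tau/2}(M-e^{-\tau}e_{n+2})$, locally uniformly in $y$ and the height.
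\end{theorem}

The setting of Theorem \ref{thm_CHH} is $k=m=1$, where Theorem \ref{thm_input} goes back to \cite{ADS1,ADS2,CHH_trans}. For ovals with $k\geq2$ see also \cite{CDDHS,CDZhu,CDZhao}. We always use the above coordinates.

Let $\psi(\rho)$ be the profile of the unit speed bowl in $\R^{m+2}$, and define $\beta$ by $\beta(\rho^2)=\psi'(\rho)/(2\rho)$. This function increases from $\frac{1}{2m+2}$ to $\frac1{2m}$, and $\beta(\sigma)=\frac1{2m}-\frac1{2\sigma}+O(\sigma^{-2})$ at infinity. In the next two theorems $\beta$ and $\beta'$ are evaluated at $\tfrac12|\tau|v^2$.

\begin{theorem}[sharp gradient estimate]\label{thm_grad}
For $\tau\ll0$, on the entire domain of $v$,
\begin{equation}
\Big||\tau|D(v^2)+\frac{y}{\beta}\Big|\leq C\,\frac{\log|\tau|}{|\tau|}\,|y|.
\end{equation}
This rate is optimal whenever $m\neq k+4$, and in particular for $k=m=1$.
\end{theorem}

\begin{theorem}[sharp Hessian estimate]\label{thm_hess}
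Let $\be$ be a unit vector parallel to $D(v^2)$. For $\tau\ll0$, on the entire domain of $v$,
\begin{equation}\label{eq_hess}
-D^2(v^2)=\big(1+O(|\tau|^{-1/2})\big)\Big(\frac{1}{|\tau|\beta}\,I+\frac{\beta'}{\beta^3}\,\be\otimes\be\Big),
\end{equation}
in the sense of upper and lower bounds for quadratic forms.
\end{theorem}

In particular, $D^2(v^2)\leq-(2m-o(1))|\tau|^{-1}I$ holds everywhere, and the constant $2m$ is sharp. For $k=m=1$ and $v\geq L|\tau|^{-1/2}$, formula \eqref{eq_hess} reads
\begin{equation}
vv_{yy}+v_y^2=-\big(1+O(L^{-2}+|\tau|^{-1/2})\big)\Big(\frac1{|\tau|}+\frac{8}{|\tau|^2v^4}\Big).
\end{equation}
So the Hessian passes from the behaviour of the ellipse to that of the bowl at the scale $v\sim|\tau|^{-1/4}$. Theorem \ref{thm_CHH} follows, since the right hand side of \eqref{eq_hess} is at most $C/(1+|\tau|v^2)\leq C(v_y^2+|\tau|^{-1})$.

\begin{corollary}[higher derivative estimates]\label{cor_higher}
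For $j\geq3$ and $\tau\ll0$ we have
\begin{equation}\label{eq_higher}
|D^j(v^2)|\leq C_j|\tau|^{-1-j/2}\big(v^2+|\tau|^{-1}\big)^{-j}
\end{equation}
everywhere. Moreover, $v^{j-1}|D^jv|\leq C_j(|\tau|v^2)^{-j/2}$ for all $j\geq1$ if $v\geq|\tau|^{-1/2}$.
\end{corollary}

For comparison, the bound from \cite{CHH_profile} is of order $(|\tau|v^2)^{-1}$ for every $j\geq2$.

These estimates come from the first terms of a complete expansion. Set
\begin{equation}
\eps=|\tau|^{-1},\qquad \bar q(z,\tau)=v(|\tau|^{1/2}z,\tau)^2,\qquad G(\tau)=-\tfrac1{2m}D^2\bar q(0,\tau).
\end{equation}
We cover the hypersurface by the \emph{core region} $\{|z|\leq1\}$ and the \emph{cap region} $\{v^2\leq s_1\}$, where $s_1=\frac{3m}{2}$. In the cap region we use the variables $s=|w|^2$ and $\omega=z/|z|$, and write the hypersurface as $\log|z|^2=f(s,\omega,\tau)$. The symbol $O(\eps^\infty)$ stands for a quantity that is $O(\eps^N)$ for every $N$.

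\begin{theorem}[complete expansion]\label{thm_main}
There are functions $q^*(z,G,\eps)$ and $f^*(s,\omega,G,\eps)$, depending only on $k$ and $m$, such that for $\tau\to-\infty$ the following holds.
\begin{enumerate}
\item Core region: $\bar q=q^*(\cdot,G(\tau),\eps)+O(\eps^\infty)$ in every $C^j$-norm. The function $q^*$ is smooth up to $\eps=0$, and
\begin{equation*}
q^*=m\big(2-\langle z,Gz\rangle\big)+\eps m\Big(2\tr G+|Gz|^2\log\big(1-\tfrac12\langle z,Gz\rangle\big)\Big)+O(\eps^2).
\end{equation*}
\item Cap region: $f=f^*(\cdot,G(\tau),\eps)+O(\eps^\infty)$ in every $C^j$-norm on $[0,s_1]\times S^{k-1}$. Here $f^*\sim\sum_j\eps^jf_j$, where each $f_j$ is a polynomial in the logarithms of $\xi=s+\eps$ and $\eta=\eps/(s+\eps)$, whose coefficients are smooth in $(\xi,\eta,\omega,G)$ up to $\xi=0$ and $\eta=0$.
\item Central Hessian: There is a constant symmetric matrix $B$, such that
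\begin{equation*}
|\tau|G(\tau)^{-1}\sim\big(|\tau|+(k+4-m)\log|\tau|\big)I+B+\sum_{j\geq1}|\tau|^{-j}P_j(\log|\tau|,B),
\end{equation*}
where the $P_j$ are polynomials depending only on $k$ and $m$.
\end{enumerate}
\end{theorem}

All coefficients are computed recursively by quadratures from the bowl profile. The matrix $B$ thus determines the whole hypersurface up to $O(|\tau|^{-\infty})$. It plays the role of the invariant of Bamler-Lai \cite{BL1}, to whom the all-order description of the quadratic mode is due.

\begin{corollary}[size]\label{cor_size}
The distance $d(\omega,\tau)$ from the origin to the tip of $\bar M_\tau$ in direction $\omega\in S^{k-1}$ satisfies
\begin{equation}
d(\omega,\tau)^2=2|\tau|+2(k+3-m)\log|\tau|+2\langle\omega,B\omega\rangle+c_{k,m}+o(1).
\end{equation}
In particular, ovals in $\R^3$ have half-length $\sqrt{|t|(2\log|t|+6\log\log|t|+c+o(1))}$.
\end{corollary}

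Finally, the estimates are uniform in families. Let $\mathcal E=\{m|z|^2+|w|^2\leq2m\}$. We call $M_t$ \emph{$\delta$-elliptical up to time $\tau_0$} if
\begin{equation}
(1-\delta)\mathcal E\subset\big\{(z,w):|w|^2\leq\bar q(z,\tau)\big\}\subset(1+\delta)\mathcal E\qquad\text{for all }\tau\leq\tau_0.
\end{equation}
By convexity and the uniform asymptotics of \cite{CHH_trans} (see \cite[Theorem 1.6]{CHH_profile}), a translator in $\R^4$ that is $\kappa$-quadratic at time $\tau_0$ has this property, provided $\kappa$ is small and $\tau_0$ is very negative, depending only on $\delta$.

\begin{theorem}[uniform estimates]\label{thm_uniform}
For every $\theta>0$ there are $\delta>0$ and $\tau_*>-\infty$, depending only on $\theta$ and $n$, as follows. Suppose $M_t$ is $\delta$-elliptical up to some time $\tau_0\leq\tau_*$. Then for all $\tau\leq\tau_0$ we have $\big||\tau|D(v^2)+y/\beta\big|\leq\theta|y|$, formula \eqref{eq_hess} holds with relative error at most $\theta$, and Corollary \ref{cor_higher} holds with $C_j=C_j(n)$. After shifting time by at most $\theta e^{-\tau_0}$, parts (1) and (2) of Theorem \ref{thm_main} hold on the corresponding time interval with constants independent of the solution.
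\end{theorem}

Let us outline the proofs. In the core region, derivatives of $v^2$ of order at least three solve a damped equation with a quadratic source. (The damping of the third derivative was used in \cite[Section 3]{CHH_grad}.) Iterating this, we bound $\bar q$ in every $C^j$-norm. Diffusion then becomes a perturbation of a transport equation, and integration along characteristics gains one power of $\eps$ at a time.

In the cap region we construct a solution up to $O(\eps^\infty)$ by alternately solving a transport equation and the linearized bowl equation. This carries matched asymptotics as in \cite{Ang} to all orders, using polyhomogeneous functions in the sense of Melrose \cite{Mel}. A barrier then transfers the estimate from the core to the tips, in the spirit of the inner-outer estimate for the linearized translator equation, see \cite[Theorem 1.1]{CHH_grad}. Since the error is $O(\eps^\infty)$, the powers of $|\tau|$ lost in derivative estimates do no harm.

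\section{Basic estimates}

We write $q=v^2$. For a translator $M$, let $\vartheta$ be the angle between its inner normal and $e_{n+2}$, and let $T$ be the normalized tangential part of $e_{n+2}$. Then $H_M=\cos\vartheta$, the level sets move inwards with speed $\cot\vartheta$, and
\begin{equation}\label{eq_level}
\cot\vartheta-H_{M_t}=\frac{A_M(T,T)}{\sin\vartheta}=-\frac{\nabla_TH_M}{\sin^2\vartheta}\geq0.
\end{equation}
The following lemma is known for ovals \cite{ADS1,DZ} and for translators in $\R^4$ \cite{CHH_trans}. We repeat the argument of these papers in order to cover all translators.

\begin{lemma}[convergence to the ellipsoid]\label{lem_ell}
For every $\delta>0$ there is some $\tau_0$, such that $M_t$ is $\delta$-elliptical up to time $\tau_0$.
\end{lemma}

\begin{proof}
Fix a large $L$. By \eqref{eq_level} and convexity, the speed of $M_t$ is at least the sum of the $m$ rotational curvatures. Hence $e^{-\tau}(q(e^{\tau/2}x,\tau)-2m)$ is nonincreasing in $\tau$. For $|y|\geq L$, $\tau\ll0$ and $\tau'=\tau-2\log(|y|/L)$, this and \eqref{eq_parab} give
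\[
q(y,\tau)\leq2m-\frac{L^2-2k-1}{L^2}\,\frac{m|y|^2}{|\tau'|}.
\]
Since $q\geq0$, we get $|y|^2\leq C|\tau|$ and thus $|\tau'|=(1+o(1))|\tau|$. As $L$ is arbitrary, the outer inclusion follows.

For the inner inclusion we use the shrinkers with cap from \cite[Sections 4 and 8]{ADS1}. For large $a$ their profiles $u_a$ are concave on $[0,a]$, vanish at $a$, and satisfy $u_a(r)^2\geq2m(1-r^2/a^2)$. Moreover, $u_a(r)=\sqrt{2m}\,(1-\frac{r^2-2}{2a^2})+o(a^{-2})$ for bounded $r$. Let $Y=y$ for ovals, and let $Y$ consist of $y$ and the height for translators, so that $Y\in\R^{k'}$ with $k'\leq k+1$. Since $(\frac{k'-1}{|Y|}-\frac12)u_a'\geq0$, the compact hypersurface $\{|w|=u_a(|Y|-1),\,|Y|\geq L\}$ is an inner barrier for the renormalized flow. Given $\tau_1\ll0$, choose $a^2=2|\tau_1|((L-1)^2-3)/L^2$. By \eqref{eq_parab}, the barrier is enclosed along its boundary for all $\tau\leq\tau_1$, and it is entirely enclosed for $\tau\to-\infty$. Hence $q(y,\tau_1)\geq2m(1-|y|^2/a^2)$ for $L\leq|y|\leq a$, and the inner inclusion follows.
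\end{proof}

From now on, $M_t$ is $\delta$-elliptical up to a time $\tau_0\leq\tau_*$, where $\delta\leq\frac1{100}$ is small and $\tau_*$ is very negative, depending only on $n$. All estimates are for $\tau\leq\tau_0$. A constant is \emph{universal} if it depends only on $n$ and on the orders and exponents in the estimate. We denote the position vector by $X$ and the outer normal by $\nu$.

\begin{proposition}[curvature and speed]\label{prop_basic}
On $\bar M_\tau$ we have $|\nabla^jA|\leq C_j\langle X,\nu\rangle^{j+1}$. The inward speed of $\bar M_\tau$ is $H-\frac12\langle X,\nu\rangle+E$, where $|\nabla^jE|\leq C_je^{\tau/4}$. The constants are universal.
\end{proposition}

\begin{proof}
Ancient noncollapsed flows have a universal noncollapsing constant \cite{HK_inscribed}, and so they satisfy $|\nabla^jA|\leq C_jH^{j+1}$ by \cite[Theorem 1.8]{HK}. The support function $h(\nu,t)$ of $M_t$ is concave in $t$. For ovals this is Hamilton's Harnack inequality \cite{Ham}, and for translators it follows from the convexity of $M$.

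Next, $M_t$ encloses the ball of radius $|t|^{1/2}$ about the origin. For translators it follows that $M+te_{n+2}$ encloses the ball of this radius centered at $|t|^{1/2}e_{n+2}$. In both cases the avoidance principle shows that $M_{t+c|t|}$ still encloses the origin, with $c=c(n)>0$. By concavity, the speed therefore satisfies $-h_t\leq h/(c|t|)$. For ovals this proves the proposition, with $E=0$.

For translators we get $H_M\leq h/(c|t|)\leq C(|\tau|/|t|)^{1/2}$. Thus $\sin\vartheta$ is close to $1$, and the curvature estimates pass to the level sets. Moreover, the $j$-th derivatives of \eqref{eq_level} are $O(H_M^{j+2})$. After renormalization this is $O(e^{\tau/2}|\tau|^{1+j/2})$.
\end{proof}

\section{Expansion in core region}

On $\{|y|\leq\frac65|\tau|^{1/2}\}$ we have $C^{-1}\leq q\leq C$, and the concavity of $v$ gives $|Dq|\leq C\eps^{1/2}$. Hence $\langle X,\nu\rangle\leq C$ there. Proposition \ref{prop_basic} (curvature and speed) now gives $|D^jq|\leq C_j$ and
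\begin{equation}\label{eq_q}
q_\tau=\Delta q-\tfrac12y\cdot Dq+q-2m+\mathcal Q+O(\eps^\infty),\qquad \mathcal Q=-\frac{2|Dq|^2+D^2q(Dq,Dq)}{4q+|Dq|^2},
\end{equation}
where the error estimate holds for all spatial derivatives as well.

\begin{lemma}[damping]\label{lem_damp}
Let $c\geq\frac12$, $a>0$ and $0<r'<r$. Suppose that on $\{|y|\leq r|\tau|^{1/2}\}$ we have $|h|\leq K$ and $|h_\tau-\Delta h+\frac12y\cdot Dh+ch|\leq K\eps^a$. Then $|h|\leq C(k,a,r,r')K\eps^a$ on $\{|y|\leq r'|\tau|^{1/2}\}$.
\end{lemma}

\begin{proof}
For $\tau\geq\tau_1$, compare $\pm h$ with the supersolution
\[
2K\eps^a+Ke^{(\tau_1-\tau)/2}+K\exp\Big(\frac{|y|^2-r^2|\tau|}{4k}\Big),
\]
and let $\tau_1\to-\infty$.
\end{proof}

\begin{proposition}[derivative bounds]\label{prop_reg}
On $\{|z|\leq1\}$ we have $|D^j\bar q|\leq C_j$ for all $j$, with universal constants.
\end{proposition}

\begin{proof}
We work in the variable $y$. Each estimate below holds on $\{|y|\leq r|\tau|^{1/2}\}$ for every $r<\frac65$. Differentiating \eqref{eq_q} gives
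\[
\big(\partial_\tau-\Delta+\tfrac12y\cdot D+\tfrac j2-1\big)D^jq=D^j\mathcal Q+O(\eps^\infty).
\]
Hence, by Lemma \ref{lem_damp} (damping), for $j\geq3$ any bound $D^j\mathcal Q=O(\eps^a)$ implies $D^jq=O(\eps^a)$. The tensor $D^j\mathcal Q$ is a sum of products $D^{i_1}q*\dots*D^{i_l}q$ with bounded coefficients, where
\[
l\geq2,\qquad i_1,\dots,i_l\geq1,\qquad i_1+\dots+i_l\geq j+2.
\]
Also, interpolation on balls of radius comparable to $\eps^{-1/2}$ shows that
\begin{equation}\label{eq_interp}
D^3q=O(\eps^a)\quad\Longrightarrow\quad D^2q=O(\eps+\eps^{1/4+a/2}).
\end{equation}

Interpolating between $Dq=O(\eps^{1/2})$ and $D^jq=O(1)$, we first get $D^jq=O(\eps^{1/3})$ for all $j\geq1$. Hence $D^jq=O(\eps^{2/3})$ for $j\geq3$. By \eqref{eq_interp} all derivatives are then $O(\eps^{1/2})$, and therefore $D^jq=O(\eps)$ for $j\geq3$. For $j\geq3$, each product has either at least three factors or a factor of order at least three. Thus $D^jq=O(\eps^{3/2})$ for $j\geq3$, and $D^2q=O(\eps)$ by \eqref{eq_interp}. This is the case $J=3$ of the estimate
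\[
D^jq=O(\eps^{\min(j,J)/2})\qquad(j\geq1).
\]
Assume it for some $J\geq3$. A product whose factors all have order at most $J$ is $O(\eps^{(j+2)/2})$, and any other product is $O(\eps^{(J+1)/2})$. So the estimate holds for $J+1$, and the proposition follows by induction.
\end{proof}

Interpolating between the $C^0$-norm and the $C^3$-norm of $\bar q-m(2-|z|^2)$, we get
\begin{equation}\label{eq_Gclose}
|G(\tau)-I|\leq C\delta^{1/3}.
\end{equation}
In particular, $G(\tau)$ lies in the set $\cG$ of symmetric matrices with $|G-I|\leq\frac14$ in operator norm. In the variable $z$, equation \eqref{eq_q} becomes
\begin{equation}\label{eq_qbar}
\bar q_\tau+\cT\bar q+2m=\eps\cN[\bar q]+O(\eps^\infty),
\end{equation}
where
\[
\cT q=\tfrac12z\cdot Dq-q,\qquad \cN[q]=\Delta q-\tfrac12z\cdot Dq-\frac{2|Dq|^2+\eps D^2q(Dq,Dq)}{4q+\eps|Dq|^2}.
\]
We now treat $G\in\cG$ and $\eps$ as independent variables. Given a function $\Gamma(G,\eps)$ with values in the symmetric matrices, we set $\partial_\tau^*=\eps^2\partial_\eps+\eps\,\Gamma\cdot\partial_G$.

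\begin{proposition}[formal solution in core region]\label{prop_formal_core}
There are smooth functions $q^*(z,G,\eps)$ and $\Gamma(G,\eps)$, defined for $|z|\leq1$, $G\in\cG$ and small $\eps\geq0$, such that $q^*$ is even in $z$, $D^2q^*(0,G,\eps)=-2mG$, and
\begin{equation}\label{eq_formal_core}
\partial_\tau^*q^*+\cT q^*+2m=\eps\cN[q^*]+O(\eps^\infty)
\end{equation}
with all derivatives. The first two Taylor coefficients of $q^*$ in $\eps$ are those stated in Theorem \ref{thm_main}. Those of $\Gamma$ satisfy $\Gamma_0=G^2-G$ and $\Gamma_1(I)=(k+4-m)I$.
\end{proposition}

\begin{proof}
We insert $q^*\sim\sum\eps^jq_j$ and $\Gamma\sim\sum\eps^j\Gamma_j$, where $q_0=m(2-\langle z,Gz\rangle)$. At order $\eps^j$, $j\geq1$, the equation reads
\[
\cT q_j=m\langle z,\Gamma_{j-1}z\rangle+h_j,
\]
where $h_j$ is smooth, even, and determined by $q_0,\dots,q_{j-1}$ and $\Gamma_0,\dots,\Gamma_{j-2}$. Set $\Gamma_{j-1}=-\frac1{2m}D^2h_j(0)$. Then the right hand side equals $h_j(0)+\tilde h_j$ with $\tilde h_j=O(|z|^4)$, and
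\[
q_j(z)=-h_j(0)+2\int_0^1\tilde h_j(tz)\,t^{-3}\,dt
\]
is a smooth even solution with $D^2q_j(0)=0$. Borel summation gives $q^*$ and $\Gamma$.

For $j=1$ we have
\[
h_1=-2m\tr G+m\langle z,Gz\rangle-\frac{2m|Gz|^2}{2-\langle z,Gz\rangle},
\]
which yields the formulas for $\Gamma_0$ and $q_1$. For $G=I$ we have $\Gamma_0=0$ and $q_1=2mk-\frac m2|z|^4+O(|z|^6)$. The quadratic part of $h_2$ then has two contributions: $-2m(k+2)|z|^2$ from $\Delta q_1$, and $m(m+k)|z|^2$ from the $\eps$-coefficient of
\[
-\frac{8m^2|z|^2-8m^3\eps|z|^2}{8m+8mk\eps}.
\]
Hence $\Gamma_1(I)=(k+4-m)I$.
\end{proof}

Set $\phi(z,\tau)=\bar q(z,\tau)-q^*(z,G(\tau),\eps)$. We call the flow \emph{normalized} if $\phi(0,\tau_0)=0$. The constants in the following estimates are universal for normalized flows. In general they may also depend on $\tau_0$.

\begin{theorem}[expansion in core region]\label{thm_core}
We have $\phi=O(\eps^\infty)$ in $C^j(\{|z|\leq1\})$ for every $j$, and $G'=\eps\Gamma(G,\eps)+O(\eps^\infty)$.
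\end{theorem}

\begin{proof}
By \eqref{eq_qbar} and \eqref{eq_formal_core},
\[
\phi_\tau+\cT\phi=F:=\eps\big(\cN[\bar q]-\cN[q^*]\big)-(G'-\eps\Gamma)\cdot\partial_Gq^*+O(\eps^\infty).
\]
Suppose that $\phi=O(\eps^N)$ in every $C^j$-norm. For $N=0$ this holds by Proposition \ref{prop_reg} (derivative bounds). The Hessian of $\phi$ at the origin vanishes for all $\tau$, and hence so does that of $F$. Since $D^2q^*(0,G,\eps)=-2mG$, this gives
\begin{equation}\label{eq_mod}
G'-\eps\Gamma=O(\eps^{N+1}).
\end{equation}
Consequently, $F=O(\eps^{N+1})$ in every $C^j$-norm. For $j\geq3$, integration along characteristics yields
\[
D^j\phi(z,\tau)=\int_0^\infty e^{(1-j/2)t}(D^jF)(e^{-t/2}z,\tau-t)\,dt=O(\eps^{N+1}).
\]
At the origin, $D\phi$ and $D^2\phi$ vanish, and
\[
\phi(0,\tau)=e^{\tau-\tau_0}\phi(0,\tau_0)-\int_\tau^{\tau_0}e^{\tau-\tau'}F(0,\tau')\,d\tau'=O(\eps^{N+1}).
\]
Here we used $|\tau|/|\tau'|\leq1+\tau'-\tau$. Thus $\phi=O(\eps^{N+1})$ in every $C^j$-norm, and induction finishes the proof.
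\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (complete expansion), parts (1) and (3)]
Part (1) follows from Lemma \ref{lem_ell} (convergence to the ellipsoid) and Theorem \ref{thm_core} (expansion in core region). For part (3), let $Z=|\tau|(G^{-1}-I)$ and $\mu=k+4-m$. Since $\Gamma_0=G^2-G$, we have
\[
Z'=-G^{-1}(\Gamma-\Gamma_0)G^{-1}+O(\eps^\infty)=\eps\Psi(\eps Z,\eps)+O(\eps^\infty),
\]
where $\Psi$ is smooth and bounded, and $\Psi(0,0)=-\mu I$. This first gives $Z=O(\log|\tau|)$, and then $Z'=-\mu\eps I+O(\eps^2\log|\tau|)$. Hence $Z=\mu\log|\tau|\,I+B+O(\eps\log|\tau|)$ for some $B$. If $Z$ is known up to $O(\eps^j)$, ignoring powers of $\log|\tau|$, then Taylor expansion of $\Psi$ determines $Z'$ up to $O(\eps^{j+2})$. Integration from $-\infty$ then determines $Z$ up to $O(\eps^{j+1})$. This produces the polynomials $P_j$.
\end{proof}

\section{Expansion in cap region}

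At a point $(y,w)$ of the cap region, $\bar M_\tau$ encloses a ball of definite radius about $(0,w)$. Hence $\langle\nu,(y,0)\rangle\geq c$ by convexity, and $f$ is a smooth function on $S^{k-1}\times\{|w|^2\leq s_1\}$. By Proposition \ref{prop_basic} (curvature and speed), each derivative of $f$ with respect to $(\omega,w)$ is bounded by a power of $|\tau|$. The same then holds for the derivatives with respect to $(\omega,s)$, since the $C^j$-norm in $s=|w|^2$ is controlled by the $C^{2j}$-norm in $w$.

Let $\nabla$ now denote differentiation on $S^{k-1}$, and set
\begin{gather*}
p=f_s,\qquad \zeta=2\omega-\nabla f,\qquad \chi=e^{-f}|\zeta|^2,\qquad \Theta=\frac{4sp^2}{\eps\chi+4sp^2},\\
S=2I-4\omega\otimes\omega-\nabla^2f+\omega\otimes\nabla f+\nabla f\otimes\omega.
\end{gather*}

\begin{proposition}[evolution of $f$]\label{prop_evol}
We have $f_\tau=\cF[f]+O(\eps^\infty)$, where
\begin{equation}
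\cF[f]=(2m-s)p+1+\Xi+\eps J,\qquad \Xi=(1-\Theta)(2p+4sp_s),
\end{equation}
and
\[
J=1-e^{-f}\tr S+\frac{\eps e^{-2f}S(\zeta,\zeta)-8e^{-f}sp\,\nabla f\cdot\nabla p}{\eps\chi+4sp^2}.
\]
In the variables $(\omega,w)$, the operator $\cF$ is quasilinear elliptic, including at $w=0$.
\end{proposition}

\begin{proof}
The hypersurface is the zero set of $U=\log(\eps|y|^2)-f$. Along it,
\[
U_\tau=\Delta U-\frac{D^2U(DU,DU)}{|DU|^2}-\tfrac12X\cdot DU+O(\eps^\infty).
\]
This is the parabolic equation for a graph over the variables $(\omega,w)$. We insert $U_\tau=\eps-f_\tau$, $|y|^{-2}=\eps e^{-f}$, and
\begin{gather*}
D_yU=|y|^{-1}\zeta,\qquad D_wU=-2pw,\qquad D_y^2U=|y|^{-2}S,\\
D_yD_wU=-2|y|^{-1}\nabla p\otimes w,\qquad D_w^2U=-2pI-4p_s\,w\otimes w.
\end{gather*}
Since $|DU|^2=\eps\chi+4sp^2$ and $\frac12X\cdot DU=1-sp$, the formula follows.
\end{proof}

The bowl equation $\psi''/(1+\psi'^2)+m\psi'/\rho=1$ is equivalent to
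\begin{equation}\label{eq_bowl}
4\sigma\beta'+2\beta=(1-2m\beta)(1+4\sigma\beta^2).
\end{equation}
We need the following standard facts, cf. \cite{CSS} and \cite[Section 2]{CHH_grad}.

\begin{lemma}[bowl profile]\label{lem_bowl}
We have $\frac1{2m+2}\leq\beta<\frac1{2m}$. The function $\beta$ is smooth in the variable $1/(1+\sigma)\in[0,1]$, and $\beta=\frac1{2m}-\frac1{2\sigma}+O(\sigma^{-2})$ at infinity. Moreover, $C^{-1}\leq(1+\sigma)^2\beta'\leq C$.
\end{lemma}

\begin{proof}
Equation \eqref{eq_bowl} gives $\beta(0)=\frac1{2m+2}$ and $\beta'(0)>0$. At a first zero of $\beta'$ we would have $1-2m\beta>0$ and $\sigma\beta''=\beta^2(1-2m\beta)>0$, which is impossible. Hence $\beta'>0$, and then \eqref{eq_bowl} shows that $\beta$ increases to $\frac1{2m}$.

The equation has a formal solution $\frac1{2m}-\frac1{2\sigma}+\sum_{j\geq2}c_j\sigma^{-j}$. The difference $d$ between $\beta$ and a Borel sum of this series satisfies $d'+cd=O(\sigma^{-\infty})$, where $c(\sigma)\to\frac1{2m}$. Therefore $d$, and by the equation all its derivatives, are $O(\sigma^{-\infty})$.
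\end{proof}

To handle both scales at once we use $\xi=s+\eps$ and $\eta=\eps/\xi$, so that
\[
\eps=\xi\eta,\qquad s=\xi(1-\eta),\qquad \sigma:=s/\eps=(1-\eta)/\eta.
\]
Let $\cA_l$ be the space of polynomials of degree at most $l$ in $\log\xi$ and $\log\eta$, whose coefficients are smooth functions of $(\xi,\eta,\omega,G)\in[0,\frac{7m}4]\times[0,1]\times S^{k-1}\times\cG$. Let $\cA=\bigcup_l\cA_l$. Elements of $\cA_l$ are $O(|\log\eps|^l)$. The space $\cA_l$ is preserved by $\nabla$, $\partial_G$, and
\[
\xi\partial_s=\xi\partial_\xi-\eta\partial_\eta,\qquad \eps\partial_\eps=\eta\,\xi\partial_\xi+(1-\eta)\,\eta\partial_\eta.
\]
We write $a\sim\sum\eps^ja_j$, with $a_j\in\cA$, if for each $N$ the remainder $a-\sum_{j<N}\eps^ja_j$ and all its iterated derivatives by these four operators are $O(\eps^{N-1/2})$. Such functions $a$ form an algebra $\hA$. By Borel's lemma every series occurs. By Taylor's formula, smooth functions of elements of $\cA_0+\eps\hA$ lie again in $\cA_0+\eps\hA$.

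This applies to our equation. Indeed,
\begin{equation}\label{eq_Theta}
1-\Theta=\frac{\eta\chi}{\eta\chi+4(1-\eta)p^2},
\end{equation}
and as long as $p\neq0$, the quantities $\Xi/\eta$ and $J$ are smooth functions of
\begin{equation}\label{eq_args}
\eta,\ \omega,\ f,\ \nabla f,\ \nabla^2f,\ p,\ \nabla p,\ sp_s=(1-\eta)\xi\partial_sp.
\end{equation}
With $g=\langle\omega,G\omega\rangle$ and $\chi_0=2|G\omega|^2/g$, the leading terms will be
\begin{equation}
f^0=\log\frac{2m-s}{mg},\qquad p^0=-\frac1{2m-s}+\frac1{2m}-\beta\Big(\frac{\sigma}{\chi_0}\Big).
\end{equation}
Both belong to $\cA_0$, and $p^0\leq-\frac1{2m+2}$. Note that $\chi_0$ is the value of $\chi$ for $f^0$ at $s=0$. By \eqref{eq_bowl}, the function $P=-\beta(\sigma/\chi_0)$ solves
\begin{equation}\label{eq_inner}
2mP+1+\frac{\chi_0(2P+4\sigma P_\sigma)}{\chi_0+4\sigma P^2}=0.
\end{equation}
Let $\mathcal L$ be the linearization of \eqref{eq_inner} at $P$.

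\begin{lemma}[linearized bowl equation]\label{lem_lin}
Let $a$ be $\eta$ times a polynomial of degree at most $l$ in $\log\eta$, with coefficients smooth in $(\eta,\omega,G)$. Then $\mathcal Lb=a$ has a solution of the same form.
\end{lemma}

\begin{proof}
We have $\mathcal Lb=c_1(1-\eta)b_\sigma+c_2b$, where $c_1>0$ and $c_2$ are smooth in $\eta\in[0,1]$. At $\sigma=0$ we have $c_1=4$ and $c_2=2m+2$. This is a regular singular point at which homogeneous solutions behave like $\sigma^{-(m+1)/2}$. Variation of constants from $\sigma=0$ thus gives a unique smooth solution $b$ on $[0,\infty)$, depending smoothly on the parameters.

At $\eta=0$ we have $c_2=2m$. The operator $\partial_\sigma=-\eta^2\partial_\eta$ raises the power of $\eta$ and does not raise the degree in $\log\eta$. So there is a formal solution of the required form. The difference $d$ between $b$ and a Borel sum of it satisfies $d_\sigma+cd=O(\sigma^{-\infty})$, where $c$ has a positive limit at infinity. Hence $d$ and all its derivatives, including those in the parameters, are $O(\sigma^{-\infty})$.
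\end{proof}

The boundary values at $s=s_1$ come from the core. Define $f^\partial(\omega,G,\eps)$ by $q^*(e^{f^\partial/2}\omega,G,\eps)=s_1$. This function is smooth up to $\eps=0$, where it equals $f^0|_{s=s_1}$. Set $\cP[f]=\cF[f]-\partial_\tau^*f$.

\begin{proposition}[formal solution in cap region]\label{prop_formal_cap}
There is $f^*\in\hA$ such that $\cP[f^*]=O(\eps^\infty)$, and $f^*=f^\partial+O(\eps^\infty)$ at $s=s_1$. It satisfies
\begin{align}
f^*&\in f^0+\tfrac12\eps\chi_0\log\xi+\eps\cA_0+\eps^2\hA,\label{eq_fstar}\\
f^*_s&\in p^0+\eps\cA_0+\eps\eta\cA_1+\eps^2\hA.\label{eq_pstar}
\end{align}
\end{proposition}

\begin{proof}
We construct functions $f^{(j)}\in f^0+\eps\cA$ with $\partial_sf^{(j)}\in p^0+\eps\cA$, such that
\begin{equation}\label{eq_ind}
\cP[f^{(j)}]\in\eps^j\hA,\qquad (f^{(j)}-f^\partial)|_{s=s_1}\in\eps^jC^\infty[\log\eps].
\end{equation}
We begin with
\[
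f^{(1)}=f^0+\eps\int_0^\sigma\Big(\frac1{2m}-\beta\Big(\frac{\sigma'}{\chi_0}\Big)\Big)d\sigma'\ \in\ f^0-\tfrac12\eps\chi_0\log\eta+\eps\cA_0,
\]
for which $\partial_sf^{(1)}=p^0$. Evaluate $(2m-s)p+1+\Xi$ with $f^0$ and $p^0$ in place of $f$ and $p$. The result lies in $\cA_0$. It vanishes at $\eta=0$ by \eqref{eq_Theta}, and at $\xi=0$ by \eqref{eq_inner}. So it lies in $\xi\eta\cA_0=\eps\cA_0$. Modulo $\eps^2\hA$, the logarithm in $f^{(1)}$ enters $\cP$ only through $\Xi$, which carries a factor $\eta$. Therefore
\begin{equation}\label{eq_first}
\cP[f^{(1)}]\in\eps\cA_0+\eps\eta\cA_1+\eps^2\hA,
\end{equation}
and \eqref{eq_ind} holds for $j=1$. Given $f^{(j)}$, we make two corrections.

\emph{Outer correction.} Substitute $\log\eta=\log\eps-\log\xi$ and expand the coefficients at $\eta=0$. This gives $\cP[f^{(j)}]\in\eps^ja+\eps^j\eta\hA$, where $a$ is a polynomial in $\log\xi$ and $\log\eps$ with coefficients smooth in $(\xi,\omega,G)$. Regarding $\log\eps$ as a parameter, set
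\[
F=c(\log\eps,\omega,G)-\int_{s_1}^\xi\frac{a(\xi')}{2m-\xi'}\,d\xi'.
\]
Then $F,F_s\in\cA$. We choose the polynomial $c$ to cancel the terms of order $\eps^j$ in the boundary mismatch. Adding $\eps^jF$ to $f^{(j)}$ changes $(2m-s)p$ by $-\eps^ja$ modulo $\eps^{j+1}\cA$. It changes $\Xi$ by an element of $\eps^j\eta\hA$, and the remaining terms by an element of $\eps^{j+1}\hA$. Hence $\cP[f^{(j)}+\eps^jF]\in\eps^j\eta\hA$.

\emph{Inner correction.} Substitute $\log\xi=\log\eps-\log\eta$ and expand the coefficients at $\xi=0$. Since $\xi\eta=\eps$, we get $\cP[f^{(j)}+\eps^jF]\in\eps^j\tilde a+\eps^{j+1}\hA$, where $\tilde a$ is a polynomial in $\log\eps$ with coefficients as in Lemma \ref{lem_lin} (linearized bowl equation). Solve $\mathcal Lb=-\tilde a$ and set
\[
f^{(j+1)}=f^{(j)}+\eps^jF+\eps^{j+1}\int_0^\sigma b\,d\sigma'.
\]
The last term lies in $\eps^{j+1}\cA$, and it changes $p$ by $\eps^jb\in\eps^j\eta\cA$. The linearization of $(2m-s)p+\Xi$ in $p$ at $(f^0,p^0)$ agrees with $\mathcal L$ at $\xi=0$. Using again $\xi\eta=\eps$, we see that $\cP$ changes by $\eps^j\mathcal Lb$ modulo $\eps^{j+1}\hA$. This proves \eqref{eq_ind} for $j+1$.

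Let $f^*$ be a Borel sum of $f^{(1)}$ and all corrections. It remains to inspect the step $j=1$. By \eqref{eq_first} the function $a$ is smooth, and the boundary condition forces $F\in\frac12\chi_0\log\eps+\cA_0$ with $F_s\in\cA_0$. Then $\tilde a\in\eta\cA_1$, and so $b\in\eta\cA_1$. All later corrections to $f$ and $f_s$ lie in $\eps^2\cA$. This gives \eqref{eq_fstar} and \eqref{eq_pstar}.
\end{proof}

\begin{lemma}[barriers]\label{lem_barrier}
There are universal constants $K,\lambda_0>0$, such that for small $\eps$ the function $W=e^{Kf^*}$ satisfies
\begin{equation}
\frac{d}{d\lambda}\cF[f^*+\lambda W]\leq-2W\qquad\text{for }|\lambda|\leq\lambda_0.
\end{equation}
\end{lemma}

\begin{proof}
Let a dot denote the derivative at $\lambda=0$, and evaluate all quantities at $f^*$. Since $\dot f=W$, $\nabla\dot f=KW\nabla f$ and $|\zeta|^2=4+|\nabla f|^2$, we have
\[
\dot p=KWp,\qquad \dot p_s=KW(p_s+Kp^2),\qquad \dot\Theta=\Theta(1-\Theta)\Big(1+\frac{8K}{|\zeta|^2}\Big)W.
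\]
Also $4(1-\Theta)sp^2=\eps\chi\Theta=O(\eps)$. Moreover, $\cF[f^*]=\partial_\tau^*f^*+O(\eps^\infty)=O(\eps)$, which means that $(2m-s)p+\Xi=-1+O(\eps)$. Combining these facts, we obtain
\begin{equation}\label{eq_dotF}
W^{-1}\dot\cF=-K-\Theta\,\Xi\Big(1+\frac{8K}{|\zeta|^2}\Big)+O_K(\eps).
\end{equation}
As $\eps\to0$, we have uniformly
\[
-\Xi=(2m-s)\Big(\frac1{2m}-\beta\Big(\frac{\sigma}{\chi_0}\Big)\Big)+o(1).
\]
By Lemma \ref{lem_bowl} (bowl profile), the main term lies in $[0,\frac1{m+1}]\subset[0,\frac12]$ and vanishes at $\eta=0$. The main term of $\Theta$ lies in $[0,1]$ and is less than $1$ for $\eta>0$. Both are continuous functions on a compact set. Hence $|\Theta\,\Xi|\leq\frac12-c_0$ for some universal $c_0>0$ and all small $\eps$.

Choose $K=2/c_0$. Since $|\zeta|\geq2$, the right hand side of \eqref{eq_dotF} is at most
\[
-K+(\tfrac12-c_0)(1+2K)+O(\eps)\leq-3.
\]
Finally, the quantities \eqref{eq_args} are uniformly bounded both for $f^*$ and for $W$, while $f^*_s$ and $W$ stay away from zero. So the estimate persists, with $-2$ in place of $-3$, for $|\lambda|\leq\lambda_0$.
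\end{proof}

From now on we evaluate $f^*$ and $W$ at $G=G(\tau)$ and $\eps=|\tau|^{-1}$. The following theorem is part (2) of Theorem \ref{thm_main} (complete expansion). Its constants are again universal for normalized flows.

\begin{theorem}[expansion in cap region]\label{thm_cap}
For every $j$ we have $f-f^*=O(\eps^\infty)$ in $C^j([0,s_1]\times S^{k-1})$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm_core} (expansion in core region) and Proposition \ref{prop_formal_cap} (formal solution in cap region), we have $f^*_\tau=\cF[f^*]+O(\eps^\infty)$, and $f-f^*=O(\eps^\infty)$ at $s=s_1$. By \eqref{eq_mod} with $N=0$, we have $|W_\tau|\leq C\eps W$ with a universal constant. By $\delta$-ellipticity and \eqref{eq_Gclose}, we have $|f-f^*|\leq C(\delta^{1/3}+\eps^{1/2})$. Fixing $\delta$ and $\tau_*$ suitably, we can thus assume that $|f-f^*|\leq\lambda_0W$ and $|W_\tau|\leq W$.

Let $\lambda(\tau)=\max(f-f^*)/W$, and suppose that $\lambda(\tau)>0$. If the maximum is attained at $s=s_1$, then $\lambda=O(\eps^\infty)$. Otherwise $f^*+\lambda W$ touches $f$ from above at an interior point of $S^{k-1}\times\{|w|^2\leq s_1\}$. At this point, ellipticity and Lemma \ref{lem_barrier} (barriers) give $\cF[f]\leq\cF[f^*]-2\lambda W$. Together with Proposition \ref{prop_evol} (evolution of $f$), this yields
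\[
\partial_\tau\frac{f-f^*}{W}\leq-\lambda+O(\eps^\infty).
\]
Hence $\lambda(\tau)\leq C_N\eps^N+\lambda_0e^{\tau_1-\tau}$ for all $\tau_1\leq\tau$ and all $N$. Let $\tau_1\to-\infty$. The same argument applies to $f^*-f$, so $f-f^*=O(\eps^\infty)$ in $C^0$. Each derivative of $f$ and $f^*$ is bounded by a power of $|\tau|$, so interpolation gives the claim in every $C^j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_size} (size)]
At $s=0$ we have $\xi=\eps$ and $\eta=1$. So \eqref{eq_fstar} gives
\[
f(0,\omega,\tau)=\log(2/g)-\tfrac12\chi_0\,\eps\log|\tau|+\eps\,c(\omega,G)+o(\eps)
\]
with a smooth function $c$. The construction of the coefficients is $\mathrm O(k)$-equivariant, so $c(\omega,I)$ is constant. By part (3) of Theorem \ref{thm_main}, we have $\chi_0=2+O(\eps\log|\tau|)$ and
\[
1/g=1+\eps\big((k+4-m)\log|\tau|+\langle\omega,B\omega\rangle\big)+o(\eps).
\]
Since $d^2=|\tau|e^{f(0,\omega,\tau)}$, the assertion follows.
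\end{proof}

\section{Gradient and Hessian estimates}

We now read off the estimates for $q=v^2$. Set
\[
\gamma=|G(\tau)-I|+\eps\log|\tau|,
\]
and evaluate $\beta$ and $\beta'$ at $q/(2\eps)$. The constants below are universal for normalized flows.

\begin{proposition}[first and second derivatives]\label{prop_final}
We have $|\tau|Dq=-y/\beta+O(\gamma)|y|$, and formula \eqref{eq_hess} holds with relative error $O(\gamma+\eps^{1/2})$.
\end{proposition}

\begin{proof}
In the core region, Theorem \ref{thm_core} (expansion in core region) gives $|\tau|D^2q=-2mI+O(\gamma)$. Since $Dq(0,\tau)=0$, $1/\beta=2m+O(\eps)$ and $\beta'=O(\eps^2)$, both claims follow there.

In the cap region, we differentiate the identity $\log(\eps|y|^2)=f(q,y/|y|,\tau)$ twice. This gives
\begin{align}
|\tau|Dq&=\frac{|y|\,\zeta}{e^fp},\label{eq_Dq}\\
|\tau|D^2q&=\frac1{e^fp}\Big(S-\frac{\nabla p\otimes\zeta+\zeta\otimes\nabla p}{p}-\frac{p_s}{p^2}\,\zeta\otimes\zeta\Big).\label{eq_DDq}
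\end{align}
We apply Theorem \ref{thm_cap} (expansion in cap region) together with \eqref{eq_fstar} and \eqref{eq_pstar}. The quantities $e^f-(2-s/m)$, $\nabla f$, $\nabla^2f$, $\nabla p$ and $\chi_0-2$ are all $O(\gamma)$. By Lemma \ref{lem_bowl} (bowl profile), $\frac1{2m}-\beta=O(\eta)$ and $\beta'$ is comparable to $\eta^2$. Using $\eps\partial_s=\eta\,\xi\partial_s$, we obtain
\begin{align}
p&=-\frac1{2m-s}+\frac1{2m}-\beta+O(\gamma\eta+\eps),\label{eq_p}\\
p_s&=-\frac1{(2m-s)^2}-\frac{\beta'}{2\eps}\big(1+O(\gamma)\big)+O(\eta).\label{eq_ps}
\end{align}
Since $s\eta\leq\eps$, it follows that
\[
-e^fp=2\beta+\frac sm\Big(\frac1{2m}-\beta\Big)+O(\gamma)=2\beta+O(\gamma).
\]
Together with \eqref{eq_Dq} and $\zeta=2\omega+O(\gamma)$, this proves the gradient estimate.

Next, \eqref{eq_p} gives both $p^2=(2m-s)^{-2}+O(\eta)$ and $p^2=\beta^2+O(s+\gamma)$. Using \eqref{eq_ps} and $s\eta^2/\eps\leq\eta$, we infer that
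\[
-\Big(1+\frac{p_s}{p^2}\Big)=\frac{\beta'}{2\eps\beta^2}\big(1+O(\gamma)\big)+O(\eta).
\]
We also have $S=2I-\zeta\otimes\zeta+O(\gamma)$, and $\zeta\otimes\zeta=(4+O(\gamma))\,\be\otimes\be$ by \eqref{eq_Dq}. So the bracket in \eqref{eq_DDq} equals
\[
2I+O(\gamma)+\Big(\frac{2\beta'}{\eps\beta^2}\big(1+O(\gamma)\big)+O(\eta)\Big)\be\otimes\be.
\]
Since $\eta\leq\eps^{1/2}(1+\eta^2/\eps)$, the term $O(\eta)$ causes a relative error $O(\eps^{1/2})$. Dividing by $-e^fp$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_grad} (sharp gradient estimate) and \ref{thm_hess} (sharp Hessian estimate)]
By part (3) of Theorem \ref{thm_main} (complete expansion), we have $\gamma=O(\eps\log|\tau|)$. So both estimates follow from Proposition \ref{prop_final} (first and second derivatives). At the origin we have $1/\beta=2m+O(\eps)$, whereas
\[
-|\tau|D^2q=2mG=2m\big(1-(k+4-m)\eps\log|\tau|\big)I+O(\eps).
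\]
Hence the rate in the gradient estimate is attained for $y\to0$, unless $m=k+4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_higher} (higher derivative estimates)]
In the core region we have $D^j\bar q=O(\eps)$ for $j\geq3$, since $q_0$ is quadratic. In the cap region,
\[
\bar q=q_0+\eps\Phi(\bar q,z/|z|),\qquad\text{where}\quad \eps\Phi(s,\omega)=(2m-s)\big(e^{f-f^0}-1\big).
\]
By \eqref{eq_fstar} and Theorem \ref{thm_cap} (expansion in cap region), the derivatives of $\Phi$ of order $i\geq1$ are $O(\xi^{-i})$. Moreover, $1-\eps\Phi_s=-mge^fp\geq c>0$. Suppose that $D^i\bar q=O(\xi^{1-i})$ for $1\leq i<j$. Then the chain rule gives
\[
(1-\eps\Phi_s)D^j\bar q=D^jq_0+O(\eps\xi^{-j}).
\]
Since $\eps\leq\xi$, induction shows that $D^j\bar q=O(\xi^{1-j})$ for all $j\geq1$, and that $D^j\bar q=O(\eps\xi^{-j})$ for $j\geq3$. The latter is \eqref{eq_higher}. The former implies the bound for $v=\sqrt q$ by the chain rule, since $\xi$ is comparable to $v^2$ when $v^2\geq\eps$.
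\end{proof}

Finally, we obtain the uniform estimates by normalizing the flow.

\begin{proof}[Proof of Theorem \ref{thm_uniform} (uniform estimates)]
Let $t_0=-e^{-\tau_0}$. For small $\alpha$ we relabel time by $\tilde t=t+\alpha t_0$. For a translator this is a vertical translation. For $t\leq t_0$, the ratio $\varrho=\tilde t/t$ satisfies $|\varrho-1|\leq|\alpha|$, and the new renormalized quantities are
\[
\tilde y=\varrho^{-1/2}y,\qquad \tilde q=\varrho^{-1}q,\qquad |\tilde\tau|=|\tau|+\log\varrho.
\]
So the new flow is $(\delta+C|\alpha|)$-elliptical up to the time $\tilde\tau_0$ corresponding to $\tau_0$. It is normalized if
\[
\frac{q(0,\tau_0)}{1+\alpha}=q^*\big(0,\tilde G(\tilde\tau_0),|\tilde\tau_0|^{-1}\big).
\]
Here $q(0,\tau_0)=2m+O(\delta)$, and the right hand side is $2m+O(|\tau_0|^{-1})$. By the intermediate value theorem there is a solution with $|\alpha|\leq C(\delta+|\tau_0|^{-1})$.

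For this $\alpha$, Theorems \ref{thm_core} and \ref{thm_cap}, Proposition \ref{prop_final} and Corollary \ref{cor_higher} hold for the new flow with universal constants. By \eqref{eq_Gclose}, we can make $\gamma+\eps^{1/2}$ as small as we wish by the choice of $\delta$ and $\tau_*$. Returning to the original variables leaves $D^2q$ unchanged. By Lemma \ref{lem_bowl} (bowl profile), it multiplies each of the other quantities in these estimates by a factor $1+O(\alpha)$. This proves the theorem.
\end{proof}

\begin{thebibliography}{CDDHS22}

\bibitem[Ang13]{Ang} S.~Angenent, \emph{Formal asymptotic expansions for symmetric ancient ovals in mean curvature flow}, Netw. Heterog. Media 8 (2013), 1--8.

\bibitem[ADS19]{ADS1} S.~Angenent, P.~Daskalopoulos, N.~Sesum, \emph{Unique asymptotics of ancient convex mean curvature flow solutions}, J. Differential Geom. 111 (2019), 381--455.

\bibitem[ADS20]{ADS2} S.~Angenent, P.~Daskalopoulos, N.~Sesum, \emph{Uniqueness of two-convex closed ancient solutions to the mean curvature flow}, Ann. of Math. 192 (2020), 353--436.

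\bibitem[BL25a]{BL1} R.~Bamler, Y.~Lai, \emph{The PDE-ODI principle and cylindrical mean curvature flows}, arXiv:2512.25050.

\bibitem[BL25b]{BL2} R.~Bamler, Y.~Lai, \emph{Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture}, arXiv:2512.24524.

\bibitem[CDDHS22]{CDDHS} B.~Choi, P.~Daskalopoulos, W.~Du, R.~Haslhofer, N.~Sesum, \emph{Classification of bubble-sheet ovals in $\R^4$}, arXiv:2209.04931.

\bibitem[CDZ25]{CDZhu} B.~Choi, W.~Du, J.~Zhu, \emph{Rigidity of ancient ovals in higher dimensional mean curvature flow}, arXiv:2504.09741.

\bibitem[CDZ26]{CDZhao} B.~Choi, W.~Du, Z.~Zhao, \emph{Classification of ancient ovals in higher dimensional mean curvature flow}, arXiv:2601.09441.

\bibitem[CHH23]{CHH_trans} K.~Choi, R.~Haslhofer, O.~Hershkovits, \emph{Classification of noncollapsed translators in $\R^4$}, Camb. J. Math. 11 (2023); arXiv:2105.13819.

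\bibitem[CHH24]{CHH_profile} K.~Choi, R.~Haslhofer, O.~Hershkovits, \emph{Enhanced profile estimates for ovals and translators}, Adv. Math. 453 (2024), 109853; arXiv:2305.19137.

\bibitem[CHH25]{CHH_grad} K.~Choi, R.~Haslhofer, O.~Hershkovits, \emph{A gradient estimate for the linearized translator equation}, arXiv:2509.07629.

\bibitem[CSS07]{CSS} J.~Clutterbuck, O.~Schn\"urer, F.~Schulze, \emph{Stability of translating solutions to mean curvature flow}, Calc. Var. Partial Differential Equations 29 (2007), 281--293.

\bibitem[DZ22]{DZ} W.~Du, J.~Zhu, \emph{Spectral quantization for ancient asymptotically cylindrical flows}, arXiv:2211.02595.

\bibitem[Ham95]{Ham} R.~Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. 41 (1995), 215--226.

\bibitem[HK15]{HK_inscribed} R.~Haslhofer, B.~Kleiner, \emph{On Brendle's estimate for the inscribed radius under mean curvature flow}, Int. Math. Res. Not. (2015), 6558--6561.

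\bibitem[HK17]{HK} R.~Haslhofer, B.~Kleiner, \emph{Mean curvature flow of mean convex hypersurfaces}, Comm. Pure Appl. Math. 70 (2017), 511--546.

\bibitem[Mel93]{Mel} R.~Melrose, \emph{The Atiyah-Patodi-Singer index theorem}, A K Peters, 1993.

\bibitem[Whi03]{White} B.~White, \emph{The nature of singularities in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 16 (2003), 123--138.

\end{thebibliography}

\end{document}
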